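\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hm}[1]{\mathcal H^{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[The trapped region in arbitrary dimension]{Regularity and generic smoothness of the boundary of the trapped region in initial data sets of arbitrary dimension}
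\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in an asymptotically Euclidean initial data set of any dimension $n\ge3$, with arbitrary second fundamental form, the boundary of the trapped region is a stable smooth marginally outer trapped hypersurface away from a singular set of codimension at least $8$. After an arbitrarily small perturbation of the data the codimension is at least $11$, so that the boundary is smooth if $n\le10$. The trapped regions defined by smooth and by singular hypersurfaces agree generically, but not always.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an initial data set $(M,g,k)$ for Einstein's equations, the usual substitute for the black hole is the \emph{trapped region}: the union of all domains whose boundaries are smooth and have nonpositive outer expansion $\theta$. Although such a union could in principle be very rough, Andersson and Metzger \cite{AM} in dimension $3$, and Eichmair \cite{E1,E2} in dimensions up to $7$, showed that its boundary is a smooth stable hypersurface with $\theta=0$; see also \cite{AEM}. In higher dimensions Eichmair constructed singular solutions of $\theta=0$ between smooth barriers, but his theorem on the trapped region is restricted to $n\le7$.

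Larsson \cite{L} treated all dimensions under the assumption $k=0$. He enlarged the trapped region by admitting certain singular minimal boundaries, and proved that the boundary of the enlarged region is a stable minimal hypersurface, smooth away from a set of codimension at least $8$. His proof minimizes area, which is of no use for general $k$. He described the corresponding statement for general $k$ as the expected one, and left open whether his region equals the conventional one. Singular horizons also have to be dealt with in the recent proof by Bi and Zhu \cite{BZ1} of the Riemannian Penrose inequality in all dimensions.

In this paper we prove the expected statement for every $k$ and every $n\ge3$ (Theorem~\ref{thm:main}). It holds for the conventional trapped region $\T$, and also for an extended trapped region $\T^*$ whose interior is Larsson's region when $k=0$. We then show that the codimension improves from $8$ to $11$ after an arbitrarily small, compactly supported perturbation of $k$, and that the perturbed data satisfy $\overline\T=\T^*$. If $k=0$, the same codimension is obtained for $\T^*$ by a conformal perturbation of $g$ alone (Theorem~\ref{thm:generic}). In particular, the boundary of the trapped region is generically smooth in dimensions $8$, $9$ and $10$. Finally, we give a metric on $\R^8$ for which $\partial\T^*$ is singular and $\overline\T\ne\T^*$ (Proposition~\ref{prop:example}). So the answer to Larsson's question is negative in general.

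The proof of the first theorem combines Eichmair's existence theory and the Schoen--Simon theory \cite{SS} with a smoothing lemma for singular trapped domains. Smoothing by passing to an equidistant and rounding corners is an idea of Gromov \cite{G} for the mean curvature (see also \cite{BZ2}), and a single corner was rounded for the expansion by Kriele and Hayward \cite{KH}.

Generic regularity is known for area minimizers by work of Hardt and Simon \cite{HS}, Smale \cite{Sm}, Chodosh, Mantoulidis and Schulze \cite{CMS1,CMS2}, and these three authors with Wang \cite{CMSW}. Their results do not apply here. Our hypersurfaces solve no variational problem, and they have to remain outermost. Even for $k=0$ they need not be locally minimizing, and we must allow for blow-ups of multiplicity two. We do follow the strategy of \cite{CMS2,CMSW}, which combines cone splitting, the decay of positive Jacobi fields \cite{Simon}, and a covering argument like the one in \cite{FRS}. For minimizers, \cite{CMSW} obtains smoothness also when $n=11$; in that dimension we only obtain a singular set of Hausdorff dimension zero.

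\section{Trapped domains and the trapped region}\label{sec:def}

Throughout, $(M,g)$ is a connected smooth Riemannian manifold of dimension $n\ge3$ with a chosen asymptotically Euclidean end, and $k$ is a smooth symmetric $2$-tensor. A hypersurface with unit normal $\nu$ has mean curvature $H=\dv\nu$ and outer expansion
\[
\theta=H+\tr k-k(\nu,\nu).
\]
Boundaries carry their outward normal, and $\theta[f]$ is the expansion of the level sets of $f$ with respect to $\nabla f/|\nabla f|$. All we use about the end is that large coordinate spheres have $\theta>0$. No energy condition is assumed. Replacing $k$ by $k+\frac{\psi}{n-1}g$ replaces $\theta$ by $\theta+\psi$, and we call the result \emph{the data $\theta+\psi$}. A set has \emph{codimension at least $m$} if its $\Hm\beta$-measure vanishes for all $\beta\ge0$ with $\beta>n-m$. Such a set is empty if $n<m$.

\begin{definition}
A closed set $E\subset M$ is \emph{bounded} if, for large $R$, it is disjoint from the part $\{|x|>R\}$ of the chosen end and the complement of $\inter E\cup\{|x|>R\}$ is compact. A point of $\partial E$ is \emph{exposed} if it lies on the boundary of a small open geodesic ball disjoint from $E$. We say that $\theta\le t$ on $\partial E$ \emph{in the barrier sense} if near each exposed point $x$ there is a smooth function $f$ with
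\[
f(x)=0,\qquad df(x)\ne0,\qquad \{f\le0\}\subset E,\qquad \theta[f](x)\le t .
\]
A \emph{trapped domain} is a nonempty bounded set with $\theta\le0$ in the barrier sense.
\end{definition}

For a domain with smooth boundary this is the usual condition $\theta\le0$. The union of two trapped domains is a trapped domain.

\begin{definition}
The \emph{trapped region} $\T$ is the union of the interiors of all smooth trapped domains. The \emph{extended trapped region} $\T^*$ is the union of all trapped domains.
\end{definition}

Fix bounded sets $K_0\subset\inter K$ enclosed by coordinate spheres, such that all coordinate spheres outside $\inter K_0$ have $\theta>0$. Comparison with the outermost sphere that meets it shows that every trapped domain lies in $\inter K_0$. We assume $\T^*\neq\emptyset$ and fix a trapped domain $E_0$, which we take to be smooth if $\T\ne\emptyset$. It suffices to consider domains containing $E_0$, and their boundaries lie in the compact set $K\setminus\inter E_0$. Fix $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ on this set. We will also use nearby data, for which the same spheres have $\theta>0$ and some trapped domain contains $E_0$. The constants $C_0,\rho_0,\Lambda$ below can be chosen uniformly for such data.

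The linearization of $\theta$ under the normal variation $u\nu$ is
\begin{equation}\label{eq:L}
Lu=-\Delta u+2k(\nu,\nabla u)-|A|^2u+Qu,
\end{equation}
where $A$ is the second fundamental form and $Q=-\Ric(\nu,\nu)+\nabla_\nu\tr k-(\nabla_\nu k)(\nu,\nu)$. A hypersurface with $\theta=0$ is \emph{marginally outer trapped}. It is \emph{stable} if the principal Dirichlet eigenvalue of $L$ is nonnegative on every compact connected smooth subdomain, closed components included.

\begin{lemma}\label{lem:bump}
Let $W$ be a compact connected Riemannian manifold, possibly with boundary. Let $P$ be the sum of $-\Delta$ and lower order terms, and suppose that its principal Dirichlet eigenvalue is negative. Then there is a smooth function $\psi$, zero on $\partial W$ and positive elsewhere, with $P\psi<0$ on all of $W$.
\end{lemma}
\begin{proof}
Let $\psi_0\geq0$ be the principal eigenfunction, and let $w\ge0$ be smooth and equal to $\dist(\cdot,\partial W)^2$ near $\partial W$. Then $P\psi_0<0$ in the interior, and $Pw=-2$ on $\partial W$. Take $\psi=\psi_0+\epsilon w$ with $\epsilon$ small.
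\end{proof}

We use this lemma as follows. Suppose that $W$ lies in the smooth part of the boundary of a trapped domain $F$, and add to $F$ the region under the normal graph of a small multiple of $\psi$. An exposed point of the new set either lies on the graph or is an exposed point of $F$. So the new set is a trapped domain if the graph has $\theta\le0$.

\section{Smoothing of trapped domains}

The lemma of this section turns singular domains into smooth barriers, at a cost which is linear in the distance. We write $N_\rho(E)=\{\dist(\cdot,E)\le\rho\}$.

\begin{lemma}\label{lem:smoothing}
There are $C_0,\rho_0>0$ with the following property. Let $E_0\subset E\subset K_0$ be a bounded set with $\theta\le t$ in the barrier sense, and let $0<\rho\le\rho_0$. Then there is a bounded domain $D$ with smooth boundary such that
\[
N_\rho(E)\subset D\subset N_{2\rho}(E)\subset\inter K,\qquad \theta<t+C_0\rho\ \text{ on }\partial D.
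\]
If the barrier inequality is only assumed on an open and closed subset $\Gamma$ of $\partial E$, then for small $\rho$ the same construction can be made near $\Gamma$, leaving the rest of $\partial E$ unchanged.
\end{lemma}
\begin{proof}
Put $d=\dist(\cdot,E)$ and $t'=t+C_0\rho$, and take $\rho_0$ below the injectivity radius on $K\setminus\inter E_0$.

\emph{Step 1: upper support functions.} Let $d(y)=\rho$, and let $\gamma$ be a shortest geodesic from a point $x\in E$ to $y$. Then $x$ is exposed; let $f$ be a barrier there. The geodesic minimizes the distance from $\{f=0\}$ and starts in the direction of $\nabla f$, so its index form with respect to this hypersurface is nonnegative. The hypersurface $S=\{f+\epsilon\dist(x,\cdot)^2=0\}$ also lies in $E$ near $x$, and it has a strictly larger second fundamental form at $x$. Its index form is therefore positive definite, and $\gamma$ contains no focal point of $S$. The normal exponential map of $S$ thus defines a smooth distance function $f_y$ near $y$, with $f_y\ge d$ and $f_y(y)=\rho$.

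Along $\gamma$, the mean curvature of the parallel hypersurfaces has derivative $-|A|^2-\Ric(\gamma',\gamma')$, and the derivative of $\tr k-k(\gamma',\gamma')$ is bounded in terms of $|\nabla k|$. Hence $\theta[f_y](y)<t'$ if $C_0$ is large enough and $\epsilon$ is small.

\emph{Step 2: finitely many faces.} Choose a closed ball $B_y$ around $y$, of radius $r_y<\rho$, on which $\theta[f_y]<t'$. For small $\epsilon'>0$ the function
\[
f_y-\rho+\epsilon'\big(\dist(y,\cdot)^2-r_y^2/2\big)
\]
satisfies the same inequality, is negative at $y$, and is positive on $\partial B_y\cap\{d\ge\rho\}$. By compactness we obtain finitely many such functions $f_i$, on balls $B_i$, for which the sets $\{f_i<0\}\cap\inter B_i$ cover $\{d=\rho\}$. By Sard's theorem we may add small constants to them so that, wherever several $f_i$ vanish, their gradients are linearly independent.

\emph{Step 3: rounding the corners.} For large $\lambda$ put $a_i=\max(1-\lambda f_i,0)$ on $B_i$ and $a_i=0$ elsewhere. Then $G=\sum a_i^3$ is $C^2$ on $\{d>\rho\}$, and $G>1$ near $\{d=\rho\}$. Let
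\[
D=\{d\le\rho\}\cup\{d>\rho,\ G\ge1\}.
\]
Consider a point of $\partial D$. There $G=1$, so every index with $a_i>0$ has $0\le f_i<1/\lambda$. By compactness, the gradients of these $f_i$ are linearly independent, uniformly in the point and in large $\lambda$. In particular there are at most $n$ of them, and $p=\sum a_i^2\nabla f_i$ is bounded away from zero. So $\partial D$ is a $C^2$ hypersurface with outward normal $e=p/|p|$ and mean curvature
\[
H=\frac1{|p|}\sum_i a_i^2\tr_{e^\perp}\nabla^2f_i-\frac{2\lambda}{|p|}\sum_i a_i\,\big|(\nabla f_i)^{\perp}\big|^2,
\]
where $\perp$ denotes the projection to $e^\perp$.

Number the indices so that $a_1\ge a_2\ge\cdots$; then $a_1\ge n^{-1/3}$. The first sum, together with $\tr k-k(e,e)$, differs from $\theta[f_1]$ by at most $Ca_2^2$. If $a_2>0$, uniform independence prevents $\nabla f_1$ and $\nabla f_2$ from both being nearly parallel to $e$, so $\sum a_i|(\nabla f_i)^\perp|^2\ge ca_2$. The constants do not depend on $\lambda$. Hence, for large $\lambda$,
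\[
\theta\le\theta[f_1]+Ca_2^2-c\lambda a_2\le\theta[f_1]<t'.
\]
A $C^2$-small perturbation makes $\partial D$ smooth. For the last assertion, use only the part of $\{d=\rho\}$ which is near $\Gamma$.
\end{proof}

\section{Convergence and existence of horizon domains}

This section describes a class of possibly singular domains with $\theta=0$, and the limits of sequences in it. We will use the inequality
\begin{equation}\label{eq:S}
\int|A|^2\zeta^2\le\int\big(|\nabla\zeta|+\Lambda|\zeta|\big)^2
\end{equation}
for compactly supported functions $\zeta$ on a smooth hypersurface.

\begin{theorem}[Schoen--Simon {\cite[Theorems 1 and 2]{SS}}; see {\cite[Appendix A]{E2}}]\label{thm:SS}
Let $g_j\to g$ be smoothly converging metrics on an $n$-manifold. Let $\Sigma_j$ be the closure of a two-sided smooth embedded hypersurface $\reg\Sigma_j$, such that $\sing\Sigma_j=\Sigma_j\setminus\reg\Sigma_j$ has $\Hm{n-3}$-measure zero. Suppose that $|H|\le\Lambda$ and \eqref{eq:S} hold on $\reg\Sigma_j$, and that $\Hm{n-1}(\Sigma_j\cap B_r)\le Cr^{n-1}$ for small balls, locally uniformly.

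Then a subsequence converges as varifolds, and locally in Hausdorff distance to the support $\Sigma$ of the limit varifold. The set $Z$ of points of $\Sigma$ at which no tangent cone is supported in a hyperplane is closed and has codimension at least $8$. Near each point of $\Sigma\setminus Z$, the set $\Sigma_j$ is for large $j$ a union of boundedly many graphs $u_j^1\le\dots\le u_j^q$, which are bounded in $C^{1,\alpha}$ and meet only in $\sing\Sigma_j$.
\end{theorem}

In \cite{SS} the hypersurfaces are stable critical points of a functional. As Eichmair observed in \cite{E2}, the proof of the statement above uses this only through a mean curvature bound and a stability inequality, which follow from our hypotheses. In this generality the limiting graphs may touch without coinciding.

The area bound also lets us cut off the singular set in the first variation formula. So $\Sigma_j$, and the closure of each component of $\reg\Sigma_j$, has bounded generalized mean curvature and satisfies the monotonicity formula. A stationary cone in a half-space is supported in a hyperplane. Hence \emph{no point of $Z$ lies on the boundary of a ball disjoint from $\Sigma$}.

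For a closed set $F$, let $\reg\partial F$ be the set of boundary points near which $F$ is a domain with smooth boundary, and let $\sing\partial F$ be the rest of $\partial F$. We write $P$ for perimeter and $|\cdot|$ for volume.

\begin{definition}
A bounded set $F$ with $E_0\subset F\subset K_0$ is a \emph{horizon domain} if it is the closure of its interior and
\begin{enumerate}
\item $\sing\partial F$ has codimension at least $8$ and contains no exposed point, and $\theta=0$ on $\reg\partial F$;
\item $P(F)\le P(F')+\Lambda|F'\setminus F|$ whenever $F\subset F'$ and $F'\setminus F\Subset\inter K$;
\item \eqref{eq:S} holds on $\reg\partial F$.
\end{enumerate}
Here $\Lambda$ is a large constant, which is fixed in Lemma~\ref{lem:Jang}.
\end{definition}

A horizon domain is a trapped domain. Comparison with $F\cup B_r(x)$ in (2) gives the standard estimates
\begin{equation}\label{eq:density}
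\Hm{n-1}(\partial F\cap B_r(x))\le\Hm{n-1}(\partial B_r(x))+Cr^n,\qquad |B_r(x)\setminus F|\ge cr^n
\end{equation}
for $x\in\partial F$ and small $r$.

\begin{lemma}\label{lem:limits}
Let $F_j$ be horizon domains for data converging smoothly to $(g,k)$. After passing to a subsequence there is a closed set $F$ such that $F_j\to F$ and $\partial F_j\to\partial F$ in Hausdorff distance, and each compact subset of $\inter F$ lies in $F_j$ for large $j$. Let $Z\subset\partial F$ be as in Theorem~\ref{thm:SS}. Near each $x\in\partial F\setminus Z$ there are coordinates in which one of the following holds.
\begin{enumerate}
\item[(A)] $F_j=\{x_n\le u_j\}$ and $F=\{x_n\le u\}$, where $u_j\to u$ smoothly.
\item[(B)] $F_j=\{u_j^-\le x_n\le u_j^+\}$ and $F=\{u^-\le x_n\le u^+\}$, where $u^-_j<u^+_j$, $u_j^\pm\to u^\pm$ smoothly, and the graphs of $u^\pm$ touch at $x$.
\end{enumerate}
The same description applies locally to sequences of blow-ups of horizon domains. If, without rescaling, case \textup{(B)} does not occur, then $F$ is a horizon domain.
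\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:SS} to $\partial F_j$. We may assume that each component of $M\setminus\Sigma$ is, on compact subsets, eventually inside $F_j$ or eventually outside. Let $F$ be the union of $\Sigma$ and the components of the first kind. Then $F_j\to F$ in Hausdorff distance and in measure, and $\partial F=\Sigma$ by the second estimate in \eqref{eq:density}.

Near $x\notin Z$, the graphs $u_j^i$ are $C^{1,\alpha}$ and solve the equation $\theta=0$ off a negligible set. So they are smooth, and subconverge smoothly. Shrinking the neighbourhood, we may assume that all limit graphs pass through $x$; they are then tangent there. The layers between consecutive graphs lie alternately inside and outside $F_j$. Filling an outside layer in a cylinder of small radius $r$ would remove area of order $r^{n-1}$, while adding area and volume $o(r^{n-1})$. This contradicts (2). So there is one graph, or there are two with $F_j$ between them. Two graphs cannot touch, since a touching point would be exposed and singular. This gives (A) or (B).

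Suppose that (B) does not occur. Then (1) holds for $F$, since $Z$ contains no exposed points, and (3) follows from smooth convergence. Regular points are dense in $\partial F$, so $F$ is the closure of its interior. For (2), compare $F_j$ with $F_j\cup F'$ and use submodularity of the perimeter to get $P(F_j\cap F')\le P(F')+\Lambda|F'\setminus F_j|$. Now let $j\to\infty$.
\end{proof}

We call a point of type (B) \emph{pinched}. A constant sequence has no pinched points. Hence a boundary point of a horizon domain is regular as soon as it has a flat tangent cone, for instance if it is touched by an interior ball.

The next lemma is Eichmair's existence theorem \cite[Section 3]{E1}. We recall the last part of his construction in order to obtain \eqref{eq:S} in all dimensions. A set $F$ is \emph{$\Lambda$-minimizing} in an open set $\Omega$ if $P(F,\Omega)\le P(F',\Omega)+\Lambda|F\triangle F'|$ whenever $F\triangle F'\Subset\Omega$. Such sets form a compact class and satisfy volume density bounds from both sides. Their boundaries are $C^{1,\alpha}$ outside a set of codimension at least $8$ which contains no exposed points, and convergence is $C^{1,\alpha}$ at regular points of the limit; see \cite[Appendix A]{E1} and \cite{Maggi}.

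\begin{lemma}\label{lem:Jang}
There is a constant $\Lambda$, depending only on $n$ and bounds for $k$, $\nabla k$ and $\Ric$ on $K\setminus\inter E_0$, with the following property. If $D\supset E_0$ is a smooth bounded domain with $\theta<0$ on $\partial D$, then $D$ is contained in a horizon domain which is $\Lambda$-minimizing in the component $\Omega$ of $\inter K\setminus D$ adjacent to $\partial K$.
\end{lemma}
\begin{proof}
Extend $k$ trivially to $M\times\R$. By \cite[Section 3]{E1}, for small $\tau>0$ there is a function $u_\tau$ on $\Omega$ whose graph has expansion $\tau u_\tau$ with respect to the downward normal. Moreover, $|\tau u_\tau|$ is bounded in terms of $n$ and $|k|$, and as $\tau\to0$ we have $u_\tau\to-\infty$ on a collar of $\partial D$ and $u_\tau\to+\infty$ on a collar of $\partial K$. The normal of the graph extends to a vertically invariant unit vector field of bounded divergence, so the supergraph is $\Lambda$-minimizing.

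Differentiating the equation along vertical translations shows that $w=(1+|\nabla u_\tau|^2)^{-1/2}$ satisfies $Lw\ge0$ on the graph. Let $X$ be the tangent vector field dual to $k(\nu,\cdot)$. Multiplying \eqref{eq:L} by $\zeta^2/w$, integrating by parts and completing the square, we get
\[
\int(|A|^2-Q)\zeta^2\le\int|\nabla\zeta+\zeta X|^2 .
\]
So \eqref{eq:S} holds on the graphs, if $\Lambda$ is large enough.

Take a subsequential limit of the supergraphs as $\tau\to0$. Its upward translates decrease to a $\Lambda$-minimizing cylinder $F\times\R$, where $F$ contains the inner collar and misses the outer one. In both limits the convergence is smooth at regular points by Schauder theory. So the regular part of the cylinder has $\theta=0$ and satisfies \eqref{eq:S}. Test functions of the form $\zeta(x)\xi(z/\ell)$ with $\ell\to\infty$ give \eqref{eq:S} on $\reg\partial F$, and long cylindrical competitors show that $F$ is $\Lambda$-minimizing in $\Omega$. Finally, take the closed representative of $F$ and add the part of $M$ enclosed by $\Omega$.
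\end{proof}

\section{Stable minimal cones}

Here we collect what is needed about the tangent cones of horizon domains. These cones need not minimize area, so we rely on the following form of the maximum principle.

\begin{theorem}[Ilmanen {\cite[Theorem A]{I}}]\label{thm:Ilmanen}
Let $S$ and $S'$ be the supports of stationary integral $(n-1)$-varifolds in an $n$-manifold. If $\Hm{n-3}(S\cap S')=0$, then $S\cap S'=\emptyset$. If $S$ is connected and $\Hm{n-3}(\sing S)=0$, then $\reg S$ is connected.
\end{theorem}

Suppose that both singular sets have codimension at least $8$, that $S$ is connected and meets $S'$, and that the two do not cross at common regular points. Then there is a common regular point, and Hopf's maximum principle and connectedness give $S\subset S'$.

Let $\CC$ be the set of stationary cones $C\subset\R^n$ with vertex $0$, regarded as closed sets, such that $C$ is not a hyperplane, $\sing C$ has codimension at least $8$, $\reg C$ is stable, and $\Hm{n-1}(C\cap B_1)\le\Hm{n-1}(\partial B_1)$. The hypersurface $\reg C$ is connected, and it is two-sided since $\R^n\setminus\sing C$ is simply connected. By Theorem~\ref{thm:SS} and Hopf's maximum principle, $\CC$ is compact under local Hausdorff convergence, and convergence is smooth on the regular part of the limit. By Lemma~\ref{lem:limits} and \eqref{eq:density}, every tangent cone at a singular point of a horizon domain has its support in $\CC$.

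The \emph{spine} of $C$ is the space of translations preserving $C$. It lies in $\sing C$, so its dimension is at most $n-8$. The next lemma is a version of the estimates in \cite{Simon,CMS1,CMSW}.

\begin{lemma}\label{lem:Jacobi}
Let $C\in\CC$. Let $\alpha=1$, or let $1\le\alpha<2$ if the spine of $C$ has dimension $n-8$. For every compact set $Y\subset\reg C$ there is a constant $C_Y$ such that every positive solution of $\Delta u+|A|^2u=0$ on $\reg C$ satisfies
\[
\max_Yu\le C_YR^{-\alpha}\min_{R^{-1}Y}u\qquad\text{for all }R\ge1.
\]
\end{lemma}
\begin{proof}
Let $\mu(C)$ be the infimum of the first Dirichlet eigenvalues of $-\Delta-|A|^2$ over compact domains in the regular part of the link of $C$. We claim that
\begin{equation}\label{eq:mu}
\mu(C)<\alpha^2-(n-3)\alpha.
\end{equation}
Zhu's extension \cite[Theorem 0.1]{Z} of Simons' estimate says that $\mu(C)\le-(n-2)$ for a stationary cone which is not flat and has orientable regular part and $\Hm{n-2}(\sing C)=0$. This gives the case $\alpha=1$.

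If $C=C'\times\R^{n-8}$, then $C'\subset\R^8$ has a smooth link, with a first eigenfunction $\phi>0$ of eigenvalue at most $-6$. Let $x$ be the variable in $\R^8$ and put $w=|x|^{-\alpha}\phi(x/|x|)$. Since $\alpha^2-5\alpha+6>0$, we have $\Delta w+|A|^2w\ge c|x|^{-2}w$ on $\reg C$ for some $c>0$. On the link of $C$ this gives
\[
-\Delta w-|A|^2w\le\big(\alpha^2-(n-3)\alpha-c\big)w .
\]
Cutting $w$ off where $|x|\le\epsilon$ costs $O(\epsilon^{5-2\alpha})$ in the Rayleigh quotient. So \eqref{eq:mu} follows.

Choose a compact connected smooth domain in the link whose first eigenvalue is at most $\alpha^2-(n-3)\alpha$, with eigenfunction $\phi_1\geq0$. Put $v(r)=\int u(r\omega)\phi_1(\omega)\,d\omega$. In Green's formula the boundary term has a favourable sign, and we obtain
\[
v''+\frac{n-2}{r}v'\le\frac{\alpha^2-(n-3)\alpha}{r^2}\,v,\qquad\text{that is,}\qquad\big(r^{n-2-2\alpha}(r^\alpha v)'\big)'\le0.
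\]
Since $n-2-2\alpha\ge1$, a positive value of $(r^\alpha v)'$ would force $r^\alpha v$ to be negative near $r=0$. Hence $v(1)\le R^{-\alpha}v(1/R)$. The Harnack inequality on the connected manifold $\reg C$ compares $u|_Y$ with $v(1)$ and, with the same constant, $u|_{R^{-1}Y}$ with $v(1/R)$.
\end{proof}

\begin{lemma}\label{lem:splitting}
Let $C,C'\in\CC$ and $y\in\R^n$. Suppose that $O+y$ is disjoint from $C$ for some component $O$ of $\R^n\setminus C'$. Then $C=C'$, and $y$ lies in the spine of $C$.
\end{lemma}
\begin{proof}
The set $O$ contains one full side of $\reg C'$; let $\nu$ be the normal pointing to that side. Both $O$ and $C$ are invariant under dilations, so $O+\lambda y$ is disjoint from $C$ for all $\lambda>0$. As $O$ is open, this also holds for $\lambda=0$. The two cones therefore do not cross, and they share the vertex, so $C=C'$. The disjointness for small $\lambda>0$ now gives $\langle\nu,y\rangle\ge0$. This function is a Jacobi field which is homogeneous of degree zero, so by Lemma~\ref{lem:Jacobi} it is not positive. By the maximum principle it vanishes identically, which means that $y$ is in the spine.
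\end{proof}

\section{Singular sets in increasing families}

The goal of this section is the following statement, which is the source of the improved codimension.

\begin{proposition}\label{prop:family}
Let $I$ be a bounded interval. Let $(F_t)_{t\in I}$ be an increasing family of horizon domains for a smooth family of data $(g_t,k_t)$ close to $(g,k)$, and put $\Sigma_t=\partial F_t$. Assume the following.
\begin{enumerate}
\item[(a)] All the sets $\sing\Sigma_t$ lie in a compact subset of an open set $U$ on which $g_t=g$. On $U\cap\reg\Sigma_t$ the expansion with respect to $(g,k)$ is a constant $h(t)$, and $|h(s)-h(t)|\le C\dist(\Sigma_s,\Sigma_t)$.
\item[(b)] For each $t$ and each compact $Y\subset\reg\Sigma_t$ there is $c>0$ such that $\dist(Y,\Sigma_s)\ge c(s-t)$ for all $s>t$ in $I$.
\end{enumerate}
Then $\sing\Sigma_t$ has codimension at least $11$ for almost every $t$.
\end{proposition}

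We may assume $n\ge8$. A \emph{singular pair} is a pair $z=(x,t)$ with $x\in\sing\Sigma_t$. Fix a metric inducing local Hausdorff convergence of closed subsets of $\R^n$. We call $z$ \emph{$\eta$-conical at scale $r$} if $r^{-1}\exp_x^{-1}(\Sigma_t)$ is within distance $\eta$ of a cone in $\CC$. For given $\eta$, each singular pair is $\eta$-conical at all sufficiently small scales.

By compactness there is $\rho>0$ such that each $C\in\CC$ has a point $p$, with $|p|\le1/2$, for which $C\cap B_{2\rho}(p)$ is smooth and has $|A|\le1/(2\rho)$. Let $Y(z,r)$ be the set of $y\in\Sigma_t\cap\overline{B_r(x)}$ for which $\Sigma_t\cap B_{\rho r}(y)$ is regular and has $|A|\le1/(\rho r)$. This is a compact subset of $\reg\Sigma_t$. We measure the separation from a later boundary by
\[
m(z,s,r)=r^{-1}\dist\big(Y(z,r),\Sigma_s\big),\qquad s>t.
\]
The \emph{diameter} of a set of pairs is the diameter of its projection to $M$.

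\begin{lemma}\label{lem:step}
Let $\beta\ge0$ and $\beta>n-11$. There is $\eta>0$ with the following property. Let $r\le\eta$, and let $\mathcal P$ be a nonempty set of singular pairs, of diameter at most $r$, which are $\eta$-conical at scale $r$. Then $Y(z,r)\ne\emptyset$ for $z\in\mathcal P$. Moreover, there are $R\ge2$, $q>0$ and a partition of $\mathcal P$ into $N$ sets of diameter at most $r/R$ such that
\begin{equation}\label{eq:step}
NR^{-\beta}\le q/2,\qquad m(z,t',r/R)\ge q\,m(z,t',r)
\end{equation}
for all $z=(x,t)$ and $(x',t')$ in $\mathcal P$ with $t<t'$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal P_j$, $r_j$ are counterexamples for a sequence $\eta_j\to0$. Choose a reference pair in $\mathcal P_j$ and rescale by $1/r_j$ around its point. Along a subsequence, the corresponding boundaries converge to a cone $C\in\CC$.

Let $(x_j,t_j)\in\mathcal P_j$ be any other sequence. Along a subsequence, the rescaled $x_j$ converge to a point $y$, and the rescaled $\Sigma_{t_j}$ converge to $C'+y$ with $C'\in\CC$. The domains are nested. By Lemma~\ref{lem:limits}, the limit of the exteriors of the larger domains is a nonempty union of complementary components of one of the cones $C$, $C'+y$, and it is disjoint from the other. By Lemma~\ref{lem:splitting}, $C'+y=C$ and $y$ lies in the spine of $C$. Thus \emph{all points of $\mathcal P_j$ approach the spine of $C$, and all the corresponding boundaries converge to $C$}. On $\reg C$ the convergence is smooth, with one or two sheets. In particular $Y(z,r_j)\ne\emptyset$ for all $z\in\mathcal P_j$ when $j$ is large.

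Let $\ell$ be the dimension of the spine. We can choose $\alpha$ as in Lemma~\ref{lem:Jacobi} with $\ell-1-\alpha<\beta$: take $\alpha$ close to $2$ if $\ell=n-8$, and $\alpha=1$ otherwise. Put
\[
Y=\{y\in C:|y|\le1,\ \dist(y,\sing C)\ge\rho\},\qquad q=\frac{R^{1+\alpha}}{2C_Y}.
\]
For fixed $R$ and large $j$, the set $\mathcal P_j$ can be divided into $N\le c_nR^\ell$ sets of diameter at most $r_j/R$. Fix $R\ge2$ so large that $c_nR^{\ell-\beta}\le q/2$. Then the second inequality in \eqref{eq:step} must fail for large $j$, say for $z_j=(x_j,t_j)$ and $t_j'>t_j$.

Rescale around $x_j$ instead, which does not change the limit $C$. Choose $y_j\in Y(z_j,r_j/R)$ realizing $m(z_j,t_j',r_j/R)$. The curvature bound in the definition of $Y(z,r)$ passes to the limit, so we may assume that $y_j\to y\in R^{-1}Y$.

Over an exhaustion of $\reg C$ by connected open sets, write both boundaries as unions of ordered normal graphs. They are disjoint there by (b). Follow the normal line of $C$ from $y_j$ to the nearest sheet of $\Sigma_{t'_j}$. This segment lies in $F_{t'_j}$. Its last point in $F_{t_j}$ lies on a sheet of $\Sigma_{t_j}$, and the outward normals of these two sheets point the same way. Let $v_j>0$ be the difference in height between the two sheets. Let $p$ be the point of $C$ used in the choice of $\rho$; then $p\in Y$, and the points of $\Sigma_{t_j}$ above $p$ belong to $Y(z_j,r_j)$. Since the sheets converge to $C$ in $C^1$,
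\begin{equation}\label{eq:mv}
m(z_j,t_j',r_j)\le(1+o(1))v_j(p),\qquad m(z_j,t_j',r_j/R)\ge(1-o(1))R\,v_j(\hat y_j),
\end{equation}
where $\hat y_j\to y$ is the projection of $y_j$ to $C$.

Subtract the equations of the two equally oriented sheets. We find that $v_j$ solves a linear elliptic equation whose operator converges smoothly to $-\Delta-|A|^2$, with right-hand side $r_j(h(t'_j)-h(t_j))$. By (a), the right-hand side is $O(r_j^2v_j(p))$. By the Harnack inequality and Schauder estimates, $v_j/v_j(p)$ subconverges to a positive Jacobi field $u$ on $\reg C$. The failure of \eqref{eq:step}, together with \eqref{eq:mv} and Lemma~\ref{lem:Jacobi}, gives
\[
R\,u(y)\le q\,u(p)\le qC_YR^{-\alpha}u(y)=\tfrac12R\,u(y),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Fix $\beta$ and $\eta$ as in Lemma~\ref{lem:step}. By (b), the singular pairs are covered by countably many sets $\mathcal Z$ of the following kind. There are $r_0\le\eta$ and $c>0$ such that $\mathcal Z$ has diameter at most $r_0$, and each $z=(x,t)\in\mathcal Z$ is $\eta$-conical at all scales $r\le r_0$ and satisfies $m(z,s,r_0)\ge c(s-t)$ for $s>t$.

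Apply Lemma~\ref{lem:step} to $\mathcal Z$, then to each set in the resulting partition, and so on. A set $\mathcal P$ of generation $j$ comes with a scale $r_{\mathcal P}\le2^{-j}r_0$ and with the product $q_{\mathcal P}$ of the numbers $q$ of its ancestors. The first inequality in \eqref{eq:step} gives
\[
\sum_{\mathcal P\text{ of generation }j}r_{\mathcal P}^\beta/q_{\mathcal P}\le2^{-j}r_0^\beta .
\]
If $z=(x,t)$ and $(x',t')$ lie in $\mathcal P$ and $t<t'$, the second inequality gives
\[
c\,q_{\mathcal P}(t'-t)\le m(z,t',r_{\mathcal P})\le2,
\]
where the upper bound holds because $x'\in\Sigma_{t'}$ is within $r_{\mathcal P}$ of $x$. So the parameters occurring in $\mathcal P$ lie in an interval $J_{\mathcal P}$ of length at most $2/(cq_{\mathcal P})$. The function
\[
\Phi_j=\sum_{\mathcal P\text{ of generation }j}r_{\mathcal P}^\beta\,\mathbf 1_{J_{\mathcal P}}
\]
therefore has integral $O(2^{-j})$, and $\Phi_j(t)\to0$ for almost every $t$. For such $t$, the set $\{x:(x,t)\in\mathcal Z\}$ has $\Hm\beta$-measure zero. We finish by taking the union over all $\mathcal Z$. If $n\le10$ we use $\beta=0$, and otherwise a sequence $\beta\searrow n-11$.
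\end{proof}

\section{A manifold with two different trapped regions}

The example in this section is built on the cone over $S^1\times S^5$. This cone does not minimize area, by a theorem of Sim\~oes \cite{Sim}, but it does so from one side \cite{Lin}. For explicit subcalibrations of the kind used below, see for instance \cite{Liu}.

\begin{proposition}\label{prop:example}
There is a smooth metric on $\R^8$, Euclidean outside a compact set, such that for $k=0$ the boundary of $\T^*$ has a singular point which does not belong to $\overline\T$.
\end{proposition}
\begin{proof}
Write $\R^8=\R^2\times\R^6$, and let $a$ and $b$ be the norms of the two components. Let $E_\infty=\{5a^2\le b^2\}$ and $u=a^2(5a^2-b^2)$. The Euclidean mean curvature of the level sets of $u$ is given by
\begin{align*}
|\nabla u|^3H&=u_a^2u_{bb}-2u_au_bu_{ab}+u_b^2u_{aa}+|\nabla u|^2\Big(\frac{u_a}a+\frac{5u_b}b\Big)\\
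&=8a^2(5a^2-b^2)^2(16a^2-b^2).
\end{align*}
It vanishes on $\partial E_\infty\setminus\{0\}$ and is positive outside $E_\infty$.

\emph{Step 1: a foliation.} Choose a smooth function $q$ with $q(s)=s$ for $s\le1$, $q>0$ on $(0,4)$, $q(4)=0$, and $q'<0$ on $[4,\infty)$. Choose a smooth nondecreasing function $\kappa$ which is zero on $[0,1]$ and positive on $(1,\infty)$. Put
\[
E=\{5a^2\le q(b^2)\},\qquad U=\big(a^2+\kappa(b^2)\big)\big(5a^2-q(b^2)\big).
\]
The set $E$ is compact and agrees with $E_\infty$ in $B_1$, and $\partial E\setminus\{0\}$ is smooth and connected. On $X=\R^8\setminus(\inter E\cup\{0\})$ we have $U_a>0$ if $a>0$, and $U_b>0$ if $a=0$. These inequalities persist if we replace $U$ by $(1-\zeta)U+\zeta c(a^2+b^2)$, where $\zeta$ is a radial function increasing from $0$ to $1$ in a large annulus and $c$ is large. The level sets of $U$ then foliate $X$, and they are round spheres near infinity. Let $\nu$ be their normal.

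\emph{Step 2: the metric.} In the metric $e^{2\phi}\delta$, the mean curvature of a leaf has the sign of $H+7\partial_\nu\phi$. Choose $\phi_1$, compactly supported outside $B_{1/2}$, such that $H+7\partial_\nu\phi_1=0$ on $\partial E\setminus\{0\}$. Choose $s_1$ so large that $U$ is radial and $\phi_1=0$ where $U\ge s_1$. Then $H+7\partial_\nu\phi_1\ge-CU$ on the compact set $X\cap\{U\le s_1\}\setminus B_{1/2}$.

Let $f$ be nondecreasing, with $f(s)=s^2$ for $0\le s\le s_1$ and $f$ constant for large $s$. On $X\cap B_1$ let $\xi$ be a nondecreasing function of $a$, equal to $0$ for $a\le1/20$ and to $1$ for $a\ge1/10$. Put $\xi=1$ on the rest of $X$. Then $\partial_\nu\xi\ge0$, and $\xi=1$ outside $B_{1/2}$. For large $N$, the function $\phi=\phi_1+N\xi f(U)$ makes $\partial E\setminus\{0\}$ minimal and all other leaves strictly mean convex. Extend $\phi$ smoothly into $E$, so that it vanishes on a ball $B_{2\lambda_0}\subset B_1$.

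Neither $E_\infty$ nor its complement contains a half-space. In particular the origin is not exposed, so $E$ is a trapped domain. By comparison with the leaves, it contains every trapped domain. Thus $\T^*=E$.

\emph{Step 3: smooth trapped domains avoid a fixed ball.} Let $G$ be the closed representative of a set of least Euclidean perimeter among those agreeing with $E_\infty$ outside $B_1$. Since $\dv(\nabla u/|\nabla u|)\ge0$ outside $E_\infty$, intersecting with $E_\infty$ does not increase perimeter. So we may assume $G\subset E_\infty$. By Sim\~oes' theorem, $G$ has less perimeter in $\overline{B_1}$ than $E_\infty$. If $0\in\partial G$, the remark after Theorem~\ref{thm:Ilmanen} would give $\partial E_\infty\cap B_1\subset\partial G$, which is then impossible. Hence $G$ omits a neighbourhood of the origin. By the convex hull property, $\partial G\cap\inter E_\infty\subset B_1$.

Let $D\subset E$ be a smooth trapped domain. It cannot contain the origin. If it touched $\partial E$ elsewhere, Hopf's maximum principle would give $\partial E\subset\partial D$. So $D\subset\inter E$, and $D\cap\overline{B_{\lambda_0}}\subset\inter(\lambda G)$ for small $\lambda$. Suppose that this inclusion fails for a first value $\lambda\le\lambda_0$. Then $D$ touches $\partial(\lambda G)$ from inside, and all contact points lie in $B_\lambda$. They are regular points of the minimizer, and the two boundaries coincide near them by the maximum principle. The contact set is then a closed minimal hypersurface in a Euclidean ball, which is impossible. So $D$ avoids $B_{\lambda_0}\setminus\lambda_0G$, a neighbourhood of the origin which does not depend on $D$.
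\end{proof}

\section{Proof of the main theorems}

We first show that every trapped domain lies in a horizon domain, and that horizon domains are preserved under increasing limits. In both cases the point is to exclude pinching.

\begin{proposition}\label{prop:enclose}
Every trapped domain $E\supset E_0$ is contained in a horizon domain.
\end{proposition}
\begin{proof}
For large $j$, Lemma~\ref{lem:smoothing} gives a smooth domain $D_j$ with $E\subset D_j\subset N_{2/(jC_0)}(E)$ and $\theta<1/j$ on $\partial D_j$. Lemma~\ref{lem:Jang} gives a horizon domain $F_j\supset D_j$ for the data $\theta-\chi/j$. Let $F\supset E$ be a limit as in Lemma~\ref{lem:limits}.

Suppose that $x\in\partial F$ is pinched. Then $x$ is exposed, and $F$ has volume density zero at $x$. If $x\in E$, then $x$ is an exposed point of $E$, and the barrier there shows that $F$ has density at least $1/2$. If $x\notin E$, then the $F_j$ are $\Lambda$-minimizing in a fixed ball around $x$, and their lower volume density bound passes to $F$. Both cases are contradictory, so $F$ is a horizon domain.
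\end{proof}

\begin{proposition}\label{prop:increasing}
Let $F_1\subset F_2\subset\cdots$ be horizon domains for data converging smoothly to $(g,k)$. Then the closure $F$ of their union is a horizon domain for $(g,k)$.
\end{proposition}
\begin{proof}
The set $F$ is the limit in Lemma~\ref{lem:limits}. Near a pinched point, $F_j\subset F$ would give $u^-\le u_j^-<u_j^+\le u^+$, whereas $u^-$ and $u^+$ touch.
\end{proof}

\begin{proposition}\label{prop:extended}
The set $\T^*$ is a horizon domain, and $\reg\partial\T^*$ is stable.
\end{proposition}
\begin{proof}
Choose trapped domains $E_1,E_2,\dots$, with $E_1\supset E_0$, whose union is dense in $\T^*$. By Proposition~\ref{prop:enclose} there are horizon domains $F_1\supset E_1$ and $F_{j+1}\supset F_j\cup E_{j+1}$. The closure $F$ of their union contains $\T^*$. By Proposition~\ref{prop:increasing} it is a horizon domain, hence a trapped domain, and so $F=\T^*$.

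Suppose that $L$ has negative principal eigenvalue on a compact domain $W\subset\reg\partial F$, and take $\psi$ from Lemma~\ref{lem:bump}. The graph of $\epsilon\psi$ has expansion $\epsilon L\psi+O(\epsilon^2)$, which is negative for small $\epsilon>0$. This produces a trapped domain strictly larger than $\T^*$, a contradiction.
\end{proof}

For the conventional region we need horizon domains which lie inside \emph{smooth} trapped domains. We obtain them by increasing the expansion everywhere except on the boundaries which are to be enclosed.

\begin{proposition}\label{prop:conventional}
If $\T\ne\emptyset$, then $\overline\T$ is a horizon domain with interior $\T$, and $\reg\partial\overline\T$ is stable.
\end{proposition}
\begin{proof}
Choose smooth trapped domains $E_1,E_2,\dots$ whose interiors cover $\T$, and put $D_1=E_0$. Given a smooth trapped domain $D_j\supset E_0$, let $\Gamma=\partial D_j\cup\partial E_j$. Choose a nonnegative $\psi_j\in C_c^\infty(M)$, of $C^j$-norm at most $1/j$, which vanishes on $\Gamma$ and is positive on the rest of $K\setminus\inter E_0$. Then $D_j\cup E_j$ is a trapped domain for the data $\theta+\psi_j$. Let $F_j\supset D_j\cup E_j$ be the extended trapped region of these data. By Proposition~\ref{prop:extended} it is a horizon domain with stable boundary for them.

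A point $x\in\partial F_j\cap\Gamma$ is touched by an interior ball, so it is regular. By Hopf's maximum principle, the component of $\partial D_j$ or $\partial E_j$ through $x$ coincides with $\partial F_j$ near $x$. By connectedness it is a whole, smooth component of $\partial F_j$. Thus $\partial F_j\cap\Gamma$ is open and closed in $\partial F_j$, and it is a smooth closed hypersurface with $\theta=0$. The rest of $\partial F_j$ is compact and disjoint from $\Gamma$. On it, $\theta=-\psi_j$ is bounded above by a negative constant at all exposed points. Applying Lemma~\ref{lem:smoothing} to this part, with $\rho$ small, we get a smooth trapped domain $D_{j+1}\supset F_j$ for the original data.

We now have $D_j\cup E_j\subset F_j\subset D_{j+1}$ for all $j$. So $\overline\T$ is the closure of $\bigcup F_j$, and it is a horizon domain by Proposition~\ref{prop:increasing}. By Lemma~\ref{lem:limits}, each interior point of $\overline\T$ is interior to some $F_j$, and so it lies in $\T$. On the regular part $\partial F_j$ converges smoothly with one sheet, and the data converge smoothly. Stability follows from the continuity of principal eigenvalues.
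\end{proof}

In \cite{L}, where $k=0$, the trapped region is the union of all \emph{prehorizon domains}. These are the open, outer area minimizing, bounded domains whose boundary is the closure of the reduced boundary, where the reduced boundary is a smooth minimal hypersurface and the remainder is $\Hm{n-3}$-null.

\begin{proposition}\label{prop:Larsson}
If $k=0$, then $\inter\T^*$ is a prehorizon domain and contains all prehorizon domains.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:SS} applies to the boundary of a prehorizon domain $E$, since $E$ is outer area minimizing. Ordered minimal graphs which touch coincide. So $\partial E$ is a smooth minimal hypersurface near each exposed point of $\overline E$, with $E$ on one side. Hence $\overline E$ is a trapped domain and $E\subset\inter\T^*$.

At a point of the reduced boundary of $\T^*$, every tangent cone contains a hyperplane, and therefore equals it by Theorem~\ref{thm:Ilmanen}. So the reduced boundary is $\reg\partial\T^*$. It remains to show that $\T^*$ is outer area minimizing. Intersecting a bounded set with $K_0$ does not increase its perimeter, because the spheres outside $K_0$ are mean convex. So there is a set $F'\subset K_0$ of least perimeter among the bounded sets containing $\T^*$; take its closed representative. Its exposed points outside $\T^*$ are regular points of a minimizer, and those in $\T^*$ inherit the barriers of $\T^*$. Thus $F'$ is a trapped domain, and $F'=\T^*$.
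\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,g,k)$ be an asymptotically Euclidean initial data set of dimension $n\ge3$. If the trapped region $\T$ is nonempty, then $\partial\T$ is compact, and outside a closed set of codimension at least $8$ it is a smooth embedded stable marginally outer trapped hypersurface. The same holds for the extended trapped region $\T^*$ if it is nonempty, and $\T^*$ is itself a trapped domain. If $k=0$, the interior of $\T^*$ is the trapped region of \cite{L}.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:extended}, \ref{prop:conventional} and~\ref{prop:Larsson}.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $(M,g,k)$ be an asymptotically Euclidean initial data set of dimension $n\ge3$ with $\T^*\ne\emptyset$.
\begin{enumerate}
\item There are $\chi\in C_c^\infty(M)$ and $t_0>0$ such that, for almost every $t\in(0,t_0)$, the data $(g,k-\frac{t\chi}{n-1}g)$ satisfy $\overline\T=\T^*\neq\emptyset$, and the singular set of $\partial\T$ has codimension at least $11$. The equality $\overline\T=\T^*$ fails for at most countably many $t\in(0,t_0)$.
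\item If $k=0$, there are $\phi\in C_c^\infty(M)$ and $t_0>0$ such that, for almost every $t\in(0,t_0)$, the data $(e^{2t\phi}g,0)$ have $\T^*\ne\emptyset$, and the singular set of $\partial\T^*$ has codimension at least $11$.
\end{enumerate}
If $n\le10$, then in both cases $\overline\T=\T^*$ and the boundary is smooth for almost every $t$.
\end{theorem}
\begin{proof}
(1) Let $\chi$ be as in Section~\ref{sec:def}. For small $t>0$ let $\T_t$ and $\T^*_t$ be the two regions of the data $\theta-t\chi$. The $\T_t^*$ form an increasing family of horizon domains, and $\theta=t$ on $\reg\partial\T^*_t$. For $t<s$, Lemma~\ref{lem:smoothing} gives
\begin{equation}\label{eq:Lip}
N_{(s-t)/C_0}(\T_t^*)\subset\overline{\T_s}\subset\T_s^*.
\end{equation}
So both hypotheses of Proposition~\ref{prop:family} hold, with $h(t)=t$, and this gives the codimension.

For each $p$ in a countable dense subset of $M$, the function $t\mapsto\dist(p,\T_t^*)$ is monotone. Outside a countable set of $t$, all these functions are continuous. For such $t$, the set $\T^*_t$ is the closure of $\bigcup_{s<t}\T_s^*$, which lies in $\overline{\T_t}$ by \eqref{eq:Lip}.

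(2) Let $F_0=\T^*$ and $\Sigma_0=\partial F_0$. We proceed in four steps.

\emph{Step 1: the limit from outside.} Apply Lemma~\ref{lem:limits} to $F^+=\bigcap_{t>0}\T^*_t$, with $\T^*_t$ as in (1). Near a pinched point the two graphs are minimal, so they coincide. Hence the pinched points and the regular points of $\partial F^+$ form two smooth minimal hypersurfaces, whose closures are stationary and meet only in $Z$. By Theorem~\ref{thm:Ilmanen} the closures are disjoint. Let $X$ be the closure of the set of pinched points. The interior of $F^+$ does not accumulate at $X$, since $Z$ is too small to separate a ball. So $F^+\setminus X$ is closed, and it is a trapped domain containing $F_0$. Therefore $F^+$ is the disjoint union of $F_0$ and the compact set $X$.

\emph{Step 2: the perturbation.} By the monotonicity formula, $\reg\Sigma_0$ has finitely many components. Choose a point $p_i$ in each. Take Fermi coordinates $(y,z)$ at $p_i$, with $z$ the signed distance to $\Sigma_0$, positive outside. Choose $r$ so small that the closures of the cylinders $Q_i=\{|y|<r,\ |z|<r^2\}$ are mutually disjoint, lie in $\inter K_0\setminus X$, and meet $\Sigma_0$ only in $\{z=0\}$. Define
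\[
\phi=\zeta(z)f(z+|y|^2)\ \text{ on each }Q_i,\qquad\phi=0\ \text{ elsewhere}.
\]
Here $f=0$ on $[r^2/4,\infty)$ and $f'<0$ on $(-\infty,r^2/4)$, while $\zeta=1$ for $|z|\le r^2/4$ and $\zeta=0$ for $|z|\ge r^2/2$. On every graph which is $C^1$-close to $\{z=0\}$, the upward normal satisfies $\partial_\nu\phi\le0$, with strict inequality near $p_i$. For $g_t=e^{2t\phi}g$, the mean curvature with respect to $g_s$ is a positive multiple of
\begin{equation}\label{eq:conformal}
H_{g_t}+(n-1)(s-t)\partial_\nu\phi,
\end{equation}
where $\nu$ is the unit normal for $g_t$.

\emph{Step 3: monotonicity.} Let $F_t$ be the extended trapped region of $(g_t,0)$, and let $\Sigma_t=\partial F_t$. By \eqref{eq:conformal} we have $F_0\subset F_t\subset\T^*_{Ct}$. So for small $t$, the set $F_t$ splits into a part near $F_0$ and a part near $X$. The union of the second part with $F_0$ is a trapped domain for $g$, so the second part is empty. Thus $F_t\to F_0$ as $t\to0$. By Lemma~\ref{lem:limits}, near $\overline{Q_i}$ the boundary $\Sigma_t$ is a single graph converging smoothly to $\{z=0\}$. Hence $\partial_\nu\phi\le0$ on $\reg\Sigma_t$ for $t$ less than some $t_0$, and \eqref{eq:conformal} shows that $F_t\subset F_s$ for $t<s<t_0$. Hypothesis (a) of Proposition~\ref{prop:family} holds with $h=0$ and with $U$ the complement of the support of $\phi$.

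After decreasing $t_0$, every component of $\reg\Sigma_t$ contains one of these graphs. Otherwise a sequence of components would converge to a nonzero stationary varifold supported in $\Sigma_0$ and avoiding all the $p_i$. This contradicts the constancy theorem.

\emph{Step 4: separation.} Fix $t<t_0$ and a compact set $Y$ in one component of $\reg\Sigma_t$. Choose a compact connected smooth domain $W$ in that component whose interior contains $Y$ and a point where $\xi=-\partial_\nu\phi$ is positive. Let $L$ be the operator \eqref{eq:L} for $g_t$. For large $\mu$, the operator $L-\mu\xi$ has negative principal eigenvalue on $W$. Lemma~\ref{lem:bump} gives a function $\psi$ with $L\psi<\mu\xi\psi$ on $W$, and we scale it so that $\mu\psi\le n-1$. On the graph of $(s-t)\psi$, the expression \eqref{eq:conformal} equals
\[
(s-t)\big(L\psi-(n-1)\xi\big)+O\big((s-t)^2\big),
\]
which is negative for $s>t$ close to $t$. The region under this graph therefore lies in $F_s$, and so $\dist(Y,\Sigma_s)\ge c(s-t)$ for such $s$. Since $F_s$ increases, this holds for all $s\in(t,t_0)$ with a smaller $c$. A general compact subset of $\reg\Sigma_t$ meets only finitely many components. So hypothesis (b) holds, and Proposition~\ref{prop:family} proves (2).

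If $n\le10$, a set of codimension at least $11$ is empty. Then $\T^*$ is a smooth trapped domain, and it equals $\overline\T$.
\end{proof}

\end{document}
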